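\documentclass[aps,prb,twocolumn,amsmath,amssymb,10pt]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\rII}{\mathrm{II}}
\newcommand{\rIII}{\mathrm{III}}

\begin{document}
\title{Exact solution for the breakdown of a bosonic Thouless pump in a deep quasiperiodic lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Thouless pump of the interacting bosonic Aubry-Andr\'e model in the limit of a strong potential, for any number of particles. We prove that the dynamics converges to a cellular automaton and obtain its pumped charge in closed form for interactions that are weak compared to the potential. At unit filling, quantization survives for $U\ll U_*=J^2/\sqrt v$, where $J$ is the tunneling and $v$ the sweep rate of the bias between neighboring sites. Above this scale, the bulk charge per cycle moves from zero to an irrational plateau, equal to $2-\sqrt2$ for the modulation $\beta=\sqrt2/2$. Quantization returns once $U$ exceeds the largest nearest-neighbor bias. We also show that every finite cloud eventually expels its excess bosons from the two higher bands, and we calculate the resulting decay of the energy exactly.
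\end{abstract}

\maketitle

\section{Introduction}

In a Thouless pump, a slow periodic drive transports a charge that is fixed by a Chern number~\cite{Thouless,Citro}. The effect does not require a periodic lattice. Sliding the potential of the quasiperiodic Aubry-Andr\'e chain also produces quantized transport~\cite{Kraus,Marra}, and pumps with quasiperiodic potentials have been realized with cold atoms~\cite{Nakajima}.

Interactions can destroy a pump~\cite{Hayward,Walter} or create one~\cite{Viebahn}. Much of the theory concerns gapped ground states or few-particle bound states~\cite{Ke}. Recent work has addressed spin-incoherent Mott states~\cite{Kumar} and mean-field solitons in quasiperiodic lattices~\cite{Hu}. Much less is known when many quantum particles occupy counterpropagating bands and collide with each other.

Our work builds on two studies of this setting. Gottlob \textit{et al.}~\cite{Gottlob} described the noninteracting pump in a strong potential as a sequence of local Landau-Zener transitions and identified the window of pump rates in which only nearest-neighbor transitions are adiabatic. Mondal \textit{et al.}~\cite{Mondal} added an on-site repulsion $U$ and simulated blocks of five to seven bosons. They found that weak interactions spoil the quantization, that it revives in the hard-core limit, and that the energy can fall below its initial value. They interpreted these observations through two-particle level diagrams. To our knowledge, neither the value of the pumped charge after the breakdown nor the amount of energy lost has been derived.

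Here we obtain both, for any particle number, in a controlled strong-potential limit. We first prove that the Schr\"odinger evolution converges to a deterministic rule for the occupation numbers. The rule depends on an integer $K$, the largest number of bosons that tunnel together adiabatically. We then solve it for every $K$ and every initial Fock state. The solution locates the breakdown, shows that the pumped charge settles on a nonquantized plateau, and gives the final population of each band.

Several ingredients have precedents. The contrast between ground-state and inverse sweeps of a bosonic double well, and the role of multiparticle crossings in it, was described in Refs.~\cite{Venumadhav,Chen,Kasztelan}. Driven localized systems were analyzed through local level crossings in Ref.~\cite{Abanin}. Automata arise in Floquet models with stepwise hopping at special parameter values~\cite{Wampler} and underlie the integrable pumps of Ref.~\cite{Friedman}. Solving a model through a conserved sequence of labels is an idea familiar from irreducible strings~\cite{Barma} and charged hard-core automata~\cite{Medenjak}.

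The paper is organized as follows. Section~\ref{sec:model} introduces the model and states the reduction to the automaton. In Sec.~\ref{sec:many} we solve the automaton and calculate the pumped charge. Section~\ref{sec:bond} treats a single bond and proves the reduction. The energy decay is derived in Sec.~\ref{sec:energy}, and we conclude in Sec.~\ref{sec:concl}.

\section{Model and method}\label{sec:model}

We consider $N$ bosons on an open chain of $L$ sites, with $\hbar=1$ and $\hat H=\hat H_{\rm kin}+\hat D$, where
\begin{align}
\hat H_{\rm kin}&=-J\sum_l(\hat b_l^\dagger\hat b_{l+1}+\mathrm{h.c.}),\\
\hat D&=\sum_l\Big[V_l\hat n_l+\frac U2\hat n_l(\hat n_l-1)\Big].
\end{align}
Here $U\ge0$, $V_l=\Delta\cos2\pi x_l$, $x_l=\beta l+\gamma/2\pi$ (mod 1), and $\gamma=\gamma_0+\omega t$ with $\omega=2\pi/T$. The operator $\hat D$ is diagonal in the Fock states $|\bm n\rangle$, with entries $D_{\bm n}$. We take $1/2<\beta<1$, write $\alpha=1-\beta$, and assume that $z=e^{2\pi i\beta}$ is transcendental. This excludes only countably many $\beta$. By the Gelfond-Schneider theorem~\cite{Baker}, it holds for every algebraic irrational $\beta$, including the value $\sqrt2/2$ of Ref.~\cite{Mondal}.

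The bias on the bond $(l,l+1)$ is
\begin{equation}
\delta_l=V_{l+1}-V_l=W\sin2\pi(x_l-\alpha/2),
\end{equation}
with $W=2\Delta\sin\pi\alpha$. It vanishes twice per cycle, at a \emph{top crossing} $x_l=\alpha/2$ and at a \emph{bottom crossing} $x_l=(1+\alpha)/2$. Following Ref.~\cite{Gottlob}, we assign each site to a band:
\begin{equation}
\sigma_l=\begin{cases}+1,&|x_l|<\alpha/2\quad\text{(upper)},\\
-1,&|x_l-\frac12|<\alpha/2\quad\text{(lower)},\\
0,&\text{otherwise}\quad\text{(middle)}.\end{cases}
\end{equation}
The upper, middle, and lower bands have densities $\alpha$, $1-2\alpha$, $\alpha$ and Chern numbers $1$, $-2$, $1$.

At a crossing, we call the rising site $A$ and the falling site $B$. Thus $B=l$ at a top crossing and $B=l+1$ at a bottom crossing. Before the crossing $\sigma_B=\sigma_A+1$, and the two sites then exchange their band indices.

The relevant scales are
\begin{equation}
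v=W\omega,\quad \Gamma=\frac{J^2}{v},\quad g_r=J\,[\min(1,J/U)]^{r-1}.
\end{equation}
Here $v$ is the sweep rate at a crossing, and $g_r$ is the scale of the amplitude for $r$ bosons to tunnel together.

We compare the quantum evolution with the following rule.

\emph{Rule $R_K$.} Whenever the energy $D_{\bm n}$ of the current configuration crosses that of a configuration obtained by moving at most $K$ bosons across one bond, this move is made. Nothing else happens. At $U=0$, the rule is understood as its limit $U\to0^+$.

As shown in Sec.~\ref{sec:dimer}, the moves made on an isolated bond during one crossing add up to
\begin{equation}\label{eq:gate}
(n_A,n_B)\to\begin{cases}(n_B,n_A),&n_B<K,\\ (n_A+K,\,n_B-K),&n_B\ge K.\end{cases}
\end{equation}
The first line is the noninteracting pump. For $U/\Delta\to0$ the moves occur at the instant of the crossing, so that $R_K$ is the cellular automaton (\ref{eq:gate}).

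\textbf{Theorem 1.} \emph{Fix $\beta$, $L$, $N$, $K\ge1$, and $u\ge0$. If $u>0$, let $K=1$ and let $u$ avoid a certain finite set. Fix initial and final phases $\gamma_0<\gamma_1$ outside a certain finite set $Z$ (mod $2\pi$). There are constants $C,\epsilon_0>0$ such that, whenever $|U/\Delta-u|\le\epsilon_0$, every initial Fock state evolves into the Fock state prescribed by $R_K$, up to a phase and an error of norm at most $C\eta$, where}
\begin{equation}\label{eq:eta}
\eta=\sqrt{\frac{\Gamma J}{\Delta}}+\frac{v}{g_K^2}+\frac{g_{K+1}}{\sqrt v}.
\end{equation}
\emph{For $u=0$, the last term can be omitted if every crossing of the prescribed trajectory starts with $n_B<K$.}

The proof is given in Sec.~\ref{sec:bond}. The error vanishes when $1\ll\Gamma\ll\Delta/J$ and
\begin{equation}\label{eq:window}
\Gamma^{1/(2K)}\ll U/J\ll\Gamma^{1/(2K-2)},
\end{equation}
with no upper restriction for $K=1$. The last of these thresholds, between $K=2$ and $K=1$, is
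\begin{equation}
U_*=J\sqrt\Gamma=J^2/\sqrt v,\qquad J\ll U_*\ll\Delta.
\end{equation}

All results below refer to the limit $\eta\to0$, taken at fixed $L$, $N$, and number of cycles. Large $N$ and long times are taken afterwards, with $L$ so large that no boson reaches the ends. The automaton can therefore be studied on an infinite chain. Averages over $\gamma_0$ commute with the limit by bounded convergence.

Our main example is the initial state of Ref.~\cite{Mondal}, a \emph{block} of $N$ adjacent singly occupied sites in an otherwise empty chain.

\section{Many-body pump}\label{sec:many}

\subsection{Dynamics of the density}

The automaton (\ref{eq:gate}) simplifies in terms of the reduced occupations
\begin{equation}
\nu_l=n_l-K\sigma_l .
\end{equation}
In the second line of Eq.~(\ref{eq:gate}), the changes in $n$ and $K\sigma$ cancel, so both values of $\nu$ stay in place. In the first line, both $n$ and $\sigma$ are exchanged, and hence so is $\nu$. The dynamics therefore only permutes the $\nu_l$.

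We sort their values into class I ($\nu<0$), class II ($0\le\nu<K$), and class III ($\nu\ge K$). Because $n_l\ge0$, class I occurs only in the upper band, and the lower band contains only class III. The condition $n_B<K$ now reads as follows. \emph{A top crossing exchanges the two values if $\nu_B$ is in class I, and a bottom crossing exchanges them if $\nu_B$ is in class II.}

Reading the chain from left to right, we form three words:
\begin{itemize}
\item Word I runs over the upper-band sites. Its letter is $\nu_l$ for class I and a blank otherwise.
\item Word II runs over the sites that are neither in the lower band nor in class I. Its letter is $\nu_l$ for class II and a blank otherwise.
\item Word III runs over the class-III sites and lists their $\nu_l$.
\end{itemize}

\textbf{Theorem 2.} \emph{The automaton (\ref{eq:gate}) conserves all three words. Each top crossing carries one letter of word I across the bond to the right. Each bottom crossing, and each top crossing that moves a class-I value, carries one letter of word II to the left. Letters of these two words move in no other way.}

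\emph{Proof.} There are four cases.

(i) Top crossing, $\nu_B$ in class I. This value moves right together with the upper-band index. The value $\nu_A$ and its letter in word II move left, past a site that belongs to neither word II nor word III.

(ii) Top crossing, $\nu_B$ not in class I. Both values stay, and both sites remain in word II. The upper-band index moves right and carries a blank before and after.

(iii) Bottom crossing, $\nu_B$ in class II. This value moves left, past a lower-band site that does not belong to word II. The class-III value $\nu_A$ moves right, past a site that does not belong to word III.

(iv) Bottom crossing, $\nu_B$ in class III. Both values stay. Site $B$ leaves word II and its left neighbor $A$ enters it, so a blank moves left.

In no case does a letter change or pass another letter of the same word. \hfill$\square$

\subsection{Pumped charge}

Let $q_j(t)$ be the charge pumped through the bond $(j,j+1)$ up to time $t$. It equals the change in the number of bosons to the right of the bond, so Theorem~1 applies to it. Let $F_+$ and $F_-$ be the numbers of top and bottom crossings on this bond up to time $t$. Both equal $t/T$ to within one. We read three sums from the \emph{initial} words, starting at the bond.
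\begin{enumerate}
\item Among the first $F_+$ letters of word I to the left, let $F_\rI$ be nonblank, with sum $S_\rI$.
\item Among the first $F_-+F_\rI$ letters of word II to the right, let $F_\rII$ be nonblank, with sum $S_\rII$.
\item Let $S_\rIII$ be the sum of the first $F_\rII-F_\rI$ letters of word III to the left. If $F_\rII<F_\rI$, let it be minus the sum of the first $F_\rI-F_\rII$ letters to the right.
\end{enumerate}
By Theorem~2, steps 1 and 2 list the class-I and class-II values that have crossed the bond. Every exchange moves one value in each direction, so the net number of class-III values that have crossed to the right is $F_\rII-F_\rI$. Their order is conserved, which gives step 3. Finally, the transported band index is $F_+-F_-$. Since $n=\nu+K\sigma$,
\begin{equation}\label{eq:exact}
q_j(t)=K(F_+-F_-)+S_\rI-S_\rII+S_\rIII .
\end{equation}
This formula holds for every Fock state, bond, and time. Differences of neighboring $q_j$ give the full density profile.

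Consider now a homogeneous state in which class $i$ has density $\rho_i$ and mean value $\bar\nu_i$. For the states used below, these averages exist because the $x_l$ are equidistributed. The rates $f_i=\lim F_i/(t/T)$ are
\begin{equation}\label{eq:rates}
f_\rI=\frac{\rho_\rI}{\alpha},\qquad f_\rII=\frac{(1+f_\rI)\rho_\rII}{1-\alpha-\rho_\rI},
\end{equation}
and the pumped charge per cycle is
\begin{equation}\label{eq:Q}
Q=f_\rI\bar\nu_\rI-f_\rII\bar\nu_\rII+(f_\rII-f_\rI)\bar\nu_\rIII .
\end{equation}

At uniform filling $n$, the upper, middle, and lower bands carry $\nu=n-K$, $n$, and $n+K$. For $n<K$, we have $f_\rI=1$ and $f_\rII=2$, which gives the quantized value $Q=n(1-2+1)=0$. For $n\ge2K$, all sites are in class III and $Q=0$. In between, $f_\rI=0$, $f_\rII=\alpha/\beta$, $\bar\nu_\rII=n-K$, and $\bar\nu_\rIII=n+K\alpha/\beta$. Hence
\begin{equation}\label{eq:plateau}
Q=K\,\frac{1-\beta}{\beta^2}\qquad\text{for }K\le n<2K .
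\end{equation}
As $U$ grows through the windows (\ref{eq:window}), the charge therefore leaves its quantized value at $U\sim J\Gamma^{1/(2n)}$ and passes through a sequence of plateaus set by $\beta$.

For the block there is a single threshold. If $U\ll U_*$, we apply Theorem~1 with $K=2$. All occupations stay at most one, so the last term in Eq.~(\ref{eq:eta}) is absent and the pump is the noninteracting one for every $N$. If $U_*\ll U\ll\Delta$, then $K=1$ and the bulk charge is
\begin{equation}\label{eq:main}
Q=\frac{1-\beta}{\beta^2}=2-\sqrt2\qquad(\beta=\sqrt2/2).
\end{equation}
The pump thus tolerates interactions that are arbitrarily large compared to $J$, yet it breaks down at a vanishing fraction of $\Delta$.

Equation~(\ref{eq:exact}) also gives the charge that leaves a large block at $K=1$. Inside the block, the three bands carry $\nu=0,1,2$ and $\bar\nu_\rIII=1/\beta$. In the vacuum they carry $\nu=-1,0,1$. At the right edge, $f_\rI=0$ and $f_\rII=1$, so $Q=1/\beta$. At the left edge, $f_\rI=1$ and $f_\rII=2\alpha/\beta$. For $\alpha<1/3$, word III then flows out of the block, and $Q=-1-(1-3\alpha)/\beta^2$. Table~\ref{tab} collects these values.

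\begin{table}
\caption{Charge pumped per cycle through a bond at the center or at an initial edge of a block, for $\beta=\sqrt2/2$. The limit $N\to\infty$ is taken before the average over many cycles.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Interaction&Left edge&Center&Right edge\\ \hline
$U\ll U_*$&$-2$&$0$&$2$\\
$U_*\ll U\ll\Delta$&$3-3\sqrt2$&$2-\sqrt2$&$\sqrt2$\\
$U>W$&$-2$&$0$&$2$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Stronger interactions and closing of doublon channels}\label{sec:finite}

At fixed $U/\Delta>0$, the moves of $R_1$ that make up one crossing are spread over a finite part of the cycle. Crossings on adjacent bonds are separated in $\gamma$ by at least $\theta=2\pi\min(\alpha,\frac12-\alpha)$. The time windows $|\delta_l|<W\sin(\theta/2)$ of adjacent bonds are therefore disjoint. We show that the solution for the block extends to
\begin{equation}\label{eq:Umax}
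U<U_{\max}=\tfrac14W\sin(\theta/2),
\end{equation}
which is about $0.24\Delta$ for $\beta=\sqrt2/2$.

Some bonds are now in the middle of a crossing at $t=0$. The state $(n_A,n_B)=(1,1)$ is resonant with $(2,0)$ at $V_A-V_B=-U$ and with $(0,2)$ at $V_A-V_B=U$. If $|\delta_l|>U$ initially, the crossing has either not begun or is already complete. If $|\delta_l|<U$, we call the pair \emph{locked}. It misses the first resonance and ends in $(0,2)$, as if it had entered the crossing in $(2,0)$. We therefore define a modified initial state in which both bosons of each locked pair sit on the lower of its two sites.

In the modified state $\nu_l\le3$. The automaton started from it thus has $n_l\le4$ at all times, including during the individual moves of a crossing. A hop from a site with $n$ bosons to one with $n'$ bosons is resonant only if $|\delta_l|=U|n-1-n'|\le4U$. By Eq.~(\ref{eq:Umax}), every move then falls inside the window of its bond, while the adjacent bonds are idle, and each window contains a complete crossing. By induction over the windows, $R_1$ agrees with the automaton (\ref{eq:gate}) on all sites that are not in the middle of a crossing. The values of $q_j(t)$ differ by a bounded amount.

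Locked pairs at top crossings and at bottom crossings each have density
\begin{equation}
s=\frac1\pi\arcsin\frac UW .
\end{equation}
At a top crossing, the modification changes the two values of $\nu$ from $\{0,1\}$ to $\{-1,2\}$. At a bottom crossing, it changes them from $\{1,2\}$ to $\{0,3\}$. Hence $\rho_\rI=s$, $\rho_\rII=\alpha$, and $\bar\nu_\rIII=(1+s)/(\beta-s)$. Equations~(\ref{eq:rates}) and (\ref{eq:Q}) give the bulk charge
\begin{equation}\label{eq:Qs}
Q=\frac{(1+s)\,[(\alpha+s)^2-s]}{\alpha\,(\beta-s)^2}-\frac s\alpha ,
\end{equation}
which reduces to Eq.~(\ref{eq:main}) as $U/\Delta\to0$.

For $U>W$, no single hop that creates a doublon from the block is ever resonant. The rule $R_1$ then coincides with the noninteracting pump, and quantization is restored for every $N$.

The two doublon channels identified in Ref.~\cite{Mondal} each require two hops. Their energy mismatches are $U+V_l-V_{l+2}$ and $U+2V_{l+1}-V_l-V_{l+2}$, so they close at
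\begin{equation}
U_1=2\Delta|\sin2\pi\beta|,\qquad U_2=4\Delta\sin^2\pi\beta .
\end{equation}
For $\Delta=15J$ and $\beta=\sqrt2/2$, these are $28.9J$ and $38.0J$, matching the reported features. Both exceed $W\approx23.9J$. Theorem~1 shows that these channels lose their effect in the strong-potential limit, where $U>W$ already suffices for the revival.

\section{Pumping across a single bond}\label{sec:bond}

We now prove Theorem~1, first for one bond and then for the chain. The symbols $c$ and $C$ denote positive constants that depend only on the data fixed in the theorem. States are compared up to a phase. We may assume that $\eta$ is small, since the claim is otherwise trivial. In particular, $\sqrt v\ll g_K\le J$ and $\Gamma\gg1$. We set
\begin{equation}
\epsilon=J/\Delta,\qquad\Lambda=(\Gamma\epsilon)^{-1/2},
\end{equation}
so that $1/\Lambda$, $\Lambda\epsilon$, and $\epsilon$ are all at most $\eta$.

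\subsection{Following a state}

Let $h(t)$ be a real symmetric matrix, $\phi(t)$ a real unit vector, and $\mu(t)$ a real number, all smooth in $t$. In our applications they are semialgebraic functions of $\tan(\gamma/2)$ and of $J,U,\Delta,\omega$. That is, their graphs are described by finitely many polynomial equations and inequalities. This is true of simple eigenvalues and of their eigenvectors, once a nonvanishing component is chosen positive. The property is preserved by differentiation and matrix inversion.

We use the uniform finiteness theorem~\cite{Dries}: in a semialgebraic family of functions of one variable, the number of intervals of monotonicity is bounded independently of the parameters. On our bounded range of $\gamma$, the total variation of such a continuous function is thus at most $C$ times the difference between its supremum and infimum.

\textbf{Lemma 1.} \emph{(a) Suppose that $\phi$ stays within $\rho$ of a fixed unit vector and that $\|(h-\mu)\phi\|\le g$ for a time $\tau$. The evolution then preserves that vector with error at most $C\rho+g\tau$.}

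\emph{(b) Suppose that $\phi$ is an eigenvector whose eigenvalue $\mu$ is simple and at least $g$ away from the rest of the spectrum. The evolution then follows $\phi$ with error at most $C\sup\|\dot h\|/g^2$.}

\emph{Proof.} (a) By Duhamel's formula, the solution starting from $\phi$ stays within $\int(\|\dot\phi\|+\|(h-\mu)\phi\|)\,dt$ of $e^{-i\int\mu\,dt}\phi$. The first term is a total variation and is at most $C\rho$.

(b) This is the usual adiabatic argument~\cite{Kato}. Since $\dot\phi\perp\phi$, we can define $\xi=(h-\mu)^{-1}\dot\phi$ on the complement of $\phi$, and $\|\xi\|\le\|\dot h\|/g^2$. We have $(i\partial_t-h+\mu)(\phi+i\xi)=-\dot\xi$. The error is therefore at most $2\sup\|\xi\|+\int\|\dot\xi\|\,dt\le C\sup\|\xi\|$. \hfill$\square$

\subsection{Two sites}\label{sec:dimer}

Put $n$ bosons on the sites $A$ and $B$, and let $|k\rangle$ be the state with $n_B=k$. Up to a multiple of the identity, the Hamiltonian $h$ is tridiagonal, with off-diagonal elements $-J\sqrt{(k+1)(n-k)}$ and diagonal elements $E_k=Uk(k-n)-k\delta$, where $\delta=V_A-V_B$. For $U>0$,
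\begin{equation}\label{eq:diff}
E_k-E_{k'}=U(k-k')(k+k'-y),\quad y=n+\frac\delta U .
\end{equation}
The levels $k$ and $k'$ thus cross at $y=k+k'$. We let $\delta$ increase at a rate between $cv$ and $v$, from below $-nU$ to above $nU$, and start in $|m\rangle$.

We label levels by their \emph{rank}, with rank 0 the lowest. Since $E_k=U(k-y/2)^2+\text{const}$, the $r+1$ lowest levels occupy consecutive values of $k$. A crossing between ranks $r-1$ and $r$ therefore transfers $r$ bosons.

The rule $R_K$ is now easily followed. If $m<K$, the initial level has rank $m$, and each crossing it meets transfers $m$ or $m+1\le K$ bosons. It keeps its rank and ends at $k=n-m$. If $m\ge K$, it meets the levels $k'=0,1,\dots$ in turn. The first allowed move is to $m-K$, at $y_0=2m-K$. The new level afterwards meets only levels $k'>m$, which are too far away. This proves Eq.~(\ref{eq:gate}).

\textbf{Lemma 2.} \emph{At all times when the $E_k$ are pairwise at least $\Lambda J$ apart, assumed to include the initial time, the state is within $C\eta$ of the one prescribed by $R_K$. For $m<K$, the last term of $\eta$ is not needed.}

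\emph{Proof. Step 1: gaps.} We claim that the eigenvalues of $h$ of ranks $r-1$ and $r$ always differ by at least $cg_r$. A tridiagonal matrix with nonzero off-diagonal elements has a simple spectrum. For bounded $U/J$, the claim follows by compactness, because the gaps grow at large $|\delta|/J$. We may thus take $\kappa=J/U$ small.

Two levels $E_k$ on the same side of $y/2$ differ by at least $U$, so any three levels span at least $U$. If the levels of ranks $r-1$ and $r$ differ by $U/4$ or more, the claim follows because hopping shifts each eigenvalue by at most $CJ$. Otherwise, they are the two ends $k_0$ and $k_0+r$ of the set of the $r+1$ lowest levels, and all other levels are at least $3U/4$ away.

Let $\lambda$ and $\lambda+g$ be the corresponding eigenvalues. Choose a unit combination $\phi$ of their eigenvectors with $\phi(k_0)=0$. Then $\|(h-\lambda)\phi\|\le g$ and $|\phi(k_0+r)|\ge1/2$. Let $P$ project onto $|k_0\rangle$ and $|k_0+r\rangle$, and let $G$ be the inverse of $h-\lambda$ compressed to the remaining states, so that $\|G\|\le C/U$. The matrix $h_{\rm eff}=P(h-\lambda-hGh)P$ satisfies
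\begin{equation}
h_{\rm eff}\,\phi=(P-PhG)(h-\lambda)\phi .
\end{equation}
Its off-diagonal element is therefore at most $Cg$ in modulus. By Cramer's rule, this element is, up to a sign, the product of the $r$ hopping elements between $k_0$ and $k_0+r$, divided by the determinant of $h-\lambda$ on the $r-1$ intermediate states. That determinant is at most $CU^{r-1}$ in modulus. Hence $g\ge cJ^r/U^{r-1}$.

\emph{Step 2: $m<K$.} Both gaps adjacent to rank $m$ are at least $cg_K$. By Lemma~1(b), the state follows the eigenvector of rank $m$ with error $Cv/g_K^2$. At the stated times, this eigenvector is within $C/\Lambda$ of the Fock state of rank $m$.

\emph{Step 3: $m\ge K$, the adiabatic transition.} Now $\eta$ includes its last term, so $\kappa=g_{K+1}/g_K\le\eta$. Consider $|y-y_0|\le1/2$. By Eq.~(\ref{eq:diff}), the levels $m-K,\dots,m$ lie at least $U/2$ below all others. The highest of them, which has rank $K$, is $m$ before $y_0$ and $m-K$ afterwards. The eigenvalue of rank $K$ is thus separated by at least $cg_K$ from the rest of the spectrum and is followed with error $Cv/g_K^2$. At $y=y_0\pm1/2$, all levels are at least $U/2$ apart, so its eigenvector is within $C\kappa$ of the prescribed Fock state. At the stated times it is within $C/\Lambda$ of that state.

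\emph{Step 4: $m\ge K$, the diabatic crossings.} It remains to show that $k=m$ is preserved for $y\le y_0-1/2$ and that $k=m-K$ is preserved for $y\ge y_0+1/2$. We cut these ranges at the half-integers between $0$ and $2n$. On a piece where $E_k$ crosses no other level, it is at least $U/2$ from all of them. An eigenvector then stays within $C\kappa$ of $|k\rangle$, and Lemma~1(a) applies with $g=0$.

On any other piece, $E_k$ crosses exactly one level $E_{k'}$, and $|k-k'|>K$. By Eq.~(\ref{eq:diff}), all remaining levels are at least $U/2$ from both. Restrict $h$ to the states within distance $K$ of $k$, and let $(\mu_k,\phi_k)$ be the eigenpair near $(E_k,|k\rangle)$. Convergent nondegenerate perturbation theory shows that the components of $\phi_k$ at distance $j$ from $k$ are $O(\kappa^j)$. Therefore
\begin{equation}\label{eq:quasi}
\|\phi_k-|k\rangle\|\le C\kappa,\qquad\|(h-\mu_k)\phi_k\|\le Cg_{K+1}.
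\end{equation}
The same holds for $k'$. The Hellmann-Feynman formula gives $d(\mu_k-\mu_{k'})/d\delta=k'-k+O(\kappa^2)$. The condition $|\mu_k-\mu_{k'}|<\sqrt v$ thus holds on at most one interval, of duration at most $C/\sqrt v$. There, Lemma~1(a) and Eq.~(\ref{eq:quasi}) give an error $C(\kappa+g_{K+1}/\sqrt v)$.

Outside this interval, note that only two eigenvalues of $h$ lie within $U/4$ of $E_k$ or $E_{k'}$. By Eq.~(\ref{eq:quasi}), one is within $Cg_{K+1}\ll\sqrt v$ of $\mu_k$, and the other is equally close to $\mu_{k'}$. All eigenvalues but one are therefore at least $\sqrt v/2$ from $\mu_k$. It follows that an exact eigenvector lies within $Cg_{K+1}/\sqrt v$ of $\phi_k$. Applying Lemma~1(a) to this eigenvector, with $g=0$, gives the same error. The number of pieces is bounded, which completes the proof. \hfill$\square$

\subsection{Return to the chain}

\emph{Resonances.} For $\bm n\ne\bm n'$,
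\begin{equation}
\frac{D_{\bm n}-D_{\bm n'}}{\Delta}=\mathrm{Re}\Big[e^{i\gamma}\sum_l(n_l-n_l')z^l\Big]+p\,\frac U\Delta,
\end{equation}
with an integer $p$. The sum is nonzero because $z$ is transcendental. Let $Z$ be the set of zeros of these functions at $U/\Delta=u$. All zeros are simple, except for finitely many $u>0$, which we exclude.

Let $\Omega$ be the set of phases in $[\gamma_0,\gamma_1]$ at which two of the $D_{\bm n}$ differ by less than $\Lambda J$. For small $\epsilon_0$ and $\eta$, it consists of a bounded number of intervals close to $Z$, and
\begin{equation}\label{eq:Omega}
|\Omega|\le C\Lambda\epsilon .
\end{equation}

At $U/\Delta=u$, a single hop on bond $l$ is resonant only if $\delta_l=pu\Delta$ for an integer $|p|\le N$. For $l\ne l'$, the point $(\delta_l,\delta_{l'})/\Delta$ traces a nondegenerate ellipse around the origin, which meets each ray from the origin once. Two bonds are therefore never resonant together for $u=0$, nor for $u>0$ after we exclude finitely many more values.

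We surround the single-hop resonances by small, fixed, disjoint \emph{active intervals}. We choose them with end points outside $Z$ and such that $|\dot\delta_l|\ge cv$ on the resonant bond. For small $\epsilon_0$ and $\eta$, these end points, as well as $\gamma_0$ and $\gamma_1$, lie outside $\Omega$.

On an active interval, let $\hat H_a$ consist of the hopping matrix elements that are resonant there at $U/\Delta=u$. For $u=0$, this is the entire hopping term of one bond. Elsewhere, set $\hat H_a=0$. Every nonzero element of $\hat H'=\hat H_{\rm kin}-\hat H_a$ then connects states with $|D_{\bm n}-D_{\bm n'}|\ge c\Delta$.

\emph{Reference evolution.} Let $\psi_0(t)$ evolve under $\hat D+\hat H_a$, and let $\bm n(t)$ be the trajectory of $R_K$. We claim that $\psi_0(t)$ is within $C\eta$ of $|\bm n(t)\rangle$ whenever $\gamma\notin\Omega$. Between active intervals, the Hamiltonian is diagonal and $R_K$ makes no move. On an active interval with $u=0$, the claim is Lemma~2. For $u>0$, each Fock state is either uncoupled or coupled to exactly one partner, with a gap of at least $2J$. Lemma~1(b) then gives the move of $R_1$, with error $C(v/J^2+1/\Lambda)$.

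\emph{Outside $\Omega$.} Here each eigenvector of the full Hamiltonian stays within $C/\Lambda$ of a fixed Fock state. By Lemma~1(a) with $g=0$, the true evolution across a component of the complement of $\Omega$ preserves every Fock state with error $C/\Lambda$. The trajectory $\bm n(t)$ is also constant there.

\emph{Inside $\Omega$.} On each component, we remove $\hat H'$ by a first-order Schrieffer-Wolff transformation~\cite{SW}. Define $X_{\bm n\bm n'}=H'_{\bm n\bm n'}/(D_{\bm n'}-D_{\bm n})$ for the nonzero elements of $\hat H'$. Then $[\hat X,\hat D]=\hat H'$, $\|\hat X\|\le C\epsilon$, and $\|\partial_t\hat X\|\le C\epsilon\omega$. A direct calculation gives
\begin{multline}
(i\partial_t-\hat H)(1+\hat X)\psi_0\\
=\big(i\partial_t\hat X+[\hat X,\hat H_a]-\hat H'\hat X\big)\psi_0 .
\end{multline}
The right side has norm at most $C\epsilon(\omega+J)$, and by Eq.~(\ref{eq:Omega}) it acts for a time of at most $C\Lambda\epsilon/\omega$. Across the component, the true and reference propagators thus differ by at most
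\begin{equation}
C(\epsilon+\Lambda\epsilon\Gamma)\le C\sqrt{\Gamma\epsilon}.
\end{equation}
At both ends, $\psi_0$ is within $C\eta$ of the prescribed Fock state. Adding the errors from the bounded number of intervals proves Theorem~1. \hfill$\square$

\section{Energy decay}\label{sec:energy}

Mondal \textit{et al.} expected that doublons keep dissociating until none remain in the two higher bands~\cite{Mondal}. In the strong-potential limit, the conserved words prove this and also determine where the bosons go.

\textbf{Theorem 3.} \emph{Start the automaton (\ref{eq:gate}) from any configuration $\bm n$ with finitely many bosons. After a finite time, no site in the upper or middle band holds more than $K$ bosons, and all bosons move as in the noninteracting pump. The upper and middle bands then contain}
\begin{align}
N_+&=\sum_{\sigma_l=1}\min(n_l,K),\label{eq:Np}\\
N_0&=\sum_{\sigma_l=0}\min(n_l,K)+\sum_{\sigma_l=1}\min\big((n_l-K)_+,K\big)\label{eq:N0}
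\end{align}
\emph{bosons, where the sums refer to the initial state and $(x)_+=\max(x,0)$. The other $N_-=N-N_+-N_0$ bosons are in the lower band.}

\emph{Proof.} In the vacuum, words I, II, and III consist of the letters $-K$, $0$, and $K$, respectively. Only finitely many letters, which we call exceptional, differ from these. Fix a bond. Word I moves across it to the right by $F_+\to\infty$ letters, and word II moves to the left by $F_-+F_\rI\to\infty$ letters. Since word II has finitely many blanks, word III moves to the right by $F_\rII-F_\rI=F_--O(1)\to\infty$ letters. From some time on, all exceptional letters of words I and III are to the right of the bond, and all those of word II are to its left.

On the left, the upper-band sites are then empty and all class-III values equal $K$. The lower band is therefore empty, and word II lives on the middle band, where a letter $\nu$ represents $\nu$ bosons and a blank represents $K$ bosons.

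On the right, all letters of word II are zero, so the middle band is empty. A letter $\nu$ of word I represents $\nu+K$ bosons in the upper band, and a blank represents $K$ bosons.

Summing over the conserved letters gives Eqs.~(\ref{eq:Np}) and (\ref{eq:N0}). In every later crossing, one of the two sites is empty and $n_B\le K$, so Eq.~(\ref{eq:gate}) is a plain exchange. \hfill$\square$

Collisions can lift bosons into a higher band for a while, for instance through $(1,1)\to(2,0)$ at $K=1$. Theorem~3 shows that the net transfer between the bands is never upward.

We apply this to the block for $U_*\ll U<U_{\max}$, using the modified initial state of Sec.~\ref{sec:finite}. Each locked pair at a top crossing ultimately moves one boson from the upper to the lower band. Each locked pair at a bottom crossing moves one from the middle to the lower band. Averaged over $\gamma_0$, there are $s(N-1)$ pairs of each kind, so that
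\begin{equation}\label{eq:pops}
\begin{split}
N_+&=\alpha N-s(N-1),\\
N_0&=(1-2\alpha)N-s(N-1),\\
N_-&=\alpha N+2s(N-1).
\end{split}
\end{equation}

Free bosons advance by $1/\alpha$ sites per cycle in the outer bands and by $-2/(1-2\alpha)$ sites in the middle band. Let $\bar Q_R$ and $\bar Q_L$ be the pumped charges summed over the right and left halves of the chain and normalized by their $U=0$ values, as in Ref.~\cite{Mondal}. Averaged over $\gamma_0$ and over many late cycles, they are
\begin{equation}\label{eq:QRL}
\bar Q_R=1+\frac{s}{2\alpha}\frac{N-1}{N},\quad
\bar Q_L=1-\frac{s}{1-2\alpha}\frac{N-1}{N}.
\end{equation}
For $U\ll\Delta$, both return to one once the branches have separated, although the charges through individual bonds in Table~\ref{tab} are far from quantized. At finite $U/\Delta$, the imbalance between the two halves is permanent.

The time-averaged potential energy of a free boson is $\pm W/(2\pi\alpha)$ in the outer bands and zero in the middle band. The final state also contains one lower-band doublon for each letter 3 of word III, that is, $s(N-1)$ doublons on average. Such a doublon costs the energy $U$, reduced by $U-|\delta_l|$ while it is split across a bond with $|\delta_l|<U$. It crosses one bond in each time $\alpha T$, so its mean cost is
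\begin{equation}
\tilde U=U-\frac{sU}{\alpha}+\frac{W-\sqrt{W^2-U^2}}{\pi\alpha}\le U .
\end{equation}
The phase-averaged initial energy is zero. By Eq.~(\ref{eq:pops}), the mean energy at late times is
\begin{equation}\label{eq:E}
E_\infty=-(N-1)\,s\left(\frac{3W}{2\pi\alpha}-\tilde U\right),
\end{equation}
up to corrections that are $o(\Delta)$ in our limit. It is negative for every $N\ge2$ because $U<W/4$. For small $U/\Delta$ it becomes $-3(N-1)U/(2\pi^2\alpha)$, or about $-0.52(N-1)U$ for $\beta=\sqrt2/2$.

The net loss is thus fixed by the initial state. Two neighbors with $|\delta_l|<U$ occupy the lowest level of their bond, although one of them is nominally in a higher band, and the pump carries both of them into the lower of their two bands. The later collisions in the cloud delay the particles but have no further net effect on the band populations.

\section{Conclusions}\label{sec:concl}

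We have derived and solved the strong-potential limit of the interacting bosonic Aubry-Andr\'e pump. For a singly occupied block of any size, the pump is quantized for $U\ll J^2/\sqrt v$ and for $U>2\Delta\sin\pi\beta$. In the range $J^2/\sqrt v\ll U<U_{\max}$, Eqs.~(\ref{eq:Qs}), (\ref{eq:QRL}), and (\ref{eq:E}) give the bulk charge, the late-time currents, and the energy loss. For $U\ll\Delta$, Eq.~(\ref{eq:exact}) covers arbitrary Fock states and predicts a sequence of plateaus at higher filling.

These results are asymptotic. The constant in Theorem~1 depends on the system size and on the number of cycles, so we make no claim about arbitrarily long times at fixed $\Delta/J$. The simulations of Ref.~\cite{Mondal} have $\Gamma\approx0.84$ and $U_*\approx0.9J$. This is consistent with the early breakdown seen there, but it is outside the regime in which our formulas are quantitative. Resolving the quantized range and the plateau separately requires a deeper potential and a larger $\Gamma$.

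Two ranges remain open. At the crossovers between successive values of $K$, including $U\sim U_*$, the crossings create superpositions and the dynamics is not an automaton. For $U_{\max}<U<W$, Theorem~1 still reduces the problem to the rule $R_1$, but we have not solved that rule in closed form.

\begin{thebibliography}{99}
\bibitem{Thouless} D. J. Thouless, Phys. Rev. B \textbf{27}, 6083 (1983).
\bibitem{Citro} R. Citro and M. Aidelsburger, Nat. Rev. Phys. \textbf{5}, 87 (2023).
\bibitem{Kraus} Y. E. Kraus, Y. Lahini, Z. Ringel, M. Verbin, and O. Zilberberg, Phys. Rev. Lett. \textbf{109}, 106402 (2012).
\bibitem{Marra} P. Marra and M. Nitta, Phys. Rev. Research \textbf{2}, 042035 (2020).
\bibitem{Nakajima} S. Nakajima \textit{et al.}, Nat. Phys. \textbf{17}, 844 (2021).
\bibitem{Hayward} A. Hayward, C. Schweizer, M. Lohse, M. Aidelsburger, and F. Heidrich-Meisner, Phys. Rev. B \textbf{98}, 245148 (2018).
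\bibitem{Walter} A.-S. Walter \textit{et al.}, Nat. Phys. \textbf{19}, 1471 (2023).
\bibitem{Viebahn} K. Viebahn \textit{et al.}, Phys. Rev. X \textbf{14}, 021049 (2024).
\bibitem{Ke} Y. Ke, X. Qin, Y. S. Kivshar, and C. Lee, Phys. Rev. A \textbf{95}, 063630 (2017).
\bibitem{Kumar} A. Kumar, U. F. P. Seifert, E. Berg, and A. Rosch, arXiv:2607.27321.
\bibitem{Hu} X.-X. Hu, D. Zhao, and H.-G. Luo, arXiv:2604.00639.
\bibitem{Gottlob} E. Gottlob, D. S. Borgnia, R.-J. Slager, and U. Schneider, PRX Quantum \textbf{6}, 020359 (2025).
\bibitem{Mondal} S. Mondal, E. Gottlob, F. Heidrich-Meisner, and U. Schneider, arXiv:2601.18229.
\bibitem{Venumadhav} T. Venumadhav, M. Haque, and R. Moessner, Phys. Rev. B \textbf{81}, 054305 (2010).
\bibitem{Chen} Y.-A. Chen, S. D. Huber, S. Trotzky, I. Bloch, and E. Altman, Nat. Phys. \textbf{7}, 61 (2011).
\bibitem{Kasztelan} C. Kasztelan \textit{et al.}, Phys. Rev. Lett. \textbf{106}, 155302 (2011).
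\bibitem{Abanin} D. A. Abanin, W. De Roeck, and F. Huveneers, Ann. Phys. \textbf{372}, 1 (2016).
\bibitem{Wampler} M. Wampler and I. Klich, arXiv:2209.09180; arXiv:2212.09678.
\bibitem{Friedman} A. J. Friedman, S. Gopalakrishnan, and R. Vasseur, Phys. Rev. Lett. \textbf{123}, 170603 (2019).
\bibitem{Barma} M. Barma and D. Dhar, Phys. Rev. Lett. \textbf{73}, 2135 (1994).
\bibitem{Medenjak} M. Medenjak, K. Klobas, and T. Prosen, Phys. Rev. Lett. \textbf{119}, 110603 (2017).
\bibitem{Baker} A. Baker, \textit{Transcendental Number Theory} (Cambridge University Press, 1975).
\bibitem{Dries} L. van den Dries, \textit{Tame Topology and O-minimal Structures} (Cambridge University Press, 1998), Chaps.~2 and 3.
\bibitem{Kato} T. Kato, J. Phys. Soc. Jpn. \textbf{5}, 435 (1950).
\bibitem{SW} J. R. Schrieffer and P. A. Wolff, Phys. Rev. \textbf{149}, 491 (1966).
\end{thebibliography}

\end{document}
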